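\documentclass[a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\vint}{\mathop{\rlap{\,--}\!\int}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\bar{u}}
\newcommand{\setm}{\setminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Two-weighted Poincar\'e inequalities and compact embeddings\\
with arbitrary target measures on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
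\maketitle

\noindent{\small{\bf Abstract}.
We determine when Newtonian and Haj\l asz spaces on a metric space embed
boundedly, and when they embed compactly, into $L^q(E,\nu)$.
The measure $\nu$ is an arbitrary locally finite one, and all exponents
$1\le p<\infty$ and $0<q<\infty$ are covered. Doubling and the
$p$-Poincar\'e inequality are required only of the domain measure, and
only for small balls centred in $E$. We also prove the corresponding
two-weighted Poincar\'e inequalities. This removes the restrictions on
$\nu$ and $q$ from two theorems of Bj\"orn and Ka\l amajska.

For $q>p$ we further show that the limiting exponent is reached without
the truncation property if $E$ is annularly connected, and that this
fails on a compact connected Ahlfors regular space.}

\section{Introduction}

Let $1\le p<n$ and $q>p$. By theorems of Adams~\cite{Ad} and
Maz'ya~\cite{Ma}, $W^{1,p}(\R^n)$ embeds into $L^q(\nu)$ exactly when
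$r^{1-n/p}\nu(B(x,r))^{1/q}$ is bounded for $r\le1$. No regularity of
$\nu$ is involved. For $p>1$, equally complete descriptions are due to
Kerman--Sawyer~\cite{KS} when $q=p$ and to
Cascante--Ortega--Verbitsky~\cite{COV} when $q<p$.

Bj\"orn--Ka\l amajska~\cite{BK} studied this problem on a metric space
whose measure $\mu$ is well behaved only on balls centred in a set $E$.
Their self-improvement of Poincar\'e inequalities and their
characterization of embeddings \cite[Theorems~1.1 and~1.3]{BK} are
expressed through
\[
\Theta_q(r)=\sup_{x\in E}\,\sup_{0<\rho\le r}
\frac{\rho^\al\nu(B(x,\rho))^{1/q}}{\mu(B(x,\rho))^{1/p}} .
\]
Both results require that $q>p$ and that $\nu$ is doubling and reverse
doubling. The characterization also uses total boundedness of $E$ and a
density condition for $\nu$. The limiting exponent in the Poincar\'e
inequality is obtained only under a truncation property, and
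\cite[Remark~4.2]{BK} asks what can be said for $q\le p$.
We remove the restrictions on $\nu$, $E$ and $q$, and examine whether
truncation is needed. The following is assumed throughout.

\medskip\noindent{\bf (A)} \emph{Standing assumptions}:
\begin{itemize}
\item $1\le p<\infty$, $0<q<\infty$, $\al>0$, $\la\ge1$ and $R_0>0$.
\item $X$ is a metric space with a complete Borel measure $\mu$,
$E\subset X$ is separable, and
$0<\mu(B(x,2r))\le C_\mu\mu(B(x,r))<\infty$ for $x\in E$ and $0<r\le R_0$.
\item $\nu$ is a Borel measure on $E$, finite on the balls $B(x,R_0)$,
$x\in E$. We write $\nu(A)$ for $\nu(A\cap E)$.
\end{itemize}

Let $u$ and $g^p$, where $g\ge0$, be integrable on the balls $B(x,R_0)$,
$x\in E$. We call $(u,g)$ a \emph{Poincar\'e pair} if
\begin{equation}\label{PI}
\vint_B|u-u_B|\,d\mu\le r^\al\biggl(\vint_{\la B}g^p\,d\mu\biggr)^{1/p}
\quad\text{for } B=B(x,r),\ x\in E,\ \la r\le R_0,
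\end{equation}
where $u_B=\vint_Bu\,d\mu$ is the integral average. Such a pair is
\emph{admissible} if it has one of the following properties.
\begin{itemize}
\item \emph{Truncation}: for all $l<l'$, \eqref{PI} also holds for
$\max\{l,\min\{u,l'\}\}$ and $g\chi_{\{l<u<l'\}}$.
\item \emph{Haj\l asz inequality}:
$|u(x)-u(y)|\le d(x,y)^\al(g(x)+g(y))$ for $x,y$ outside a $\mu$-null set.
\end{itemize}
As in \cite{BK}, the trace of $u$ on $E$ is
$Tu(x)=\ub(x):=\limsup_{r\to0}u_{B(x,r)}$. We call $x$ a
\emph{Lebesgue point} if $\vint_{B(x,r)}|u-\ub(x)|\,d\mu\to0$ as $r\to0$.

Given $R>0$, put $r_k=2^{-k}R$. For $x\in E$ and a measure $\sigma$, let
\[
w_k(x)=\frac{r_k^\al}{\mu(B(x,r_k))^{1/p}},\qquad
V_R^\sigma(x)=\bigl\|\bigl(w_k(x)\sigma(B(x,r_k))^{1/p}\bigr)_{k\ge0}
\bigr\|_{\ell^{p'}},
\]
where $1/p+1/p'=1$. Thus $(V_R^\sigma)^{p'}$ is a Wolff potential when
$p>1$, and $V^\sigma_R$ is a fractional maximal function when $p=1$.
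The quantity that replaces $\Theta_q$ is
\begin{equation}\label{K}
K(\nu,R)=\begin{cases}
\displaystyle\sup_{x\in E,\,k\ge0}\nu(B(x,r_k))^{1/q}
   \bigl\|(w_j(x))_{j=0}^k\bigr\|_{\ell^{p'}},
   &\text{if } q>p \text{ or } q=p=1,\\[3mm]
\displaystyle\sup_{D}\biggl(\frac1{\nu(D)}
   \int_D\bigl(V_R^{\nu|_D}\bigr)^{p'}d\nu\biggr)^{1/p'},
   &\text{if } q=p>1,\\[4mm]
\|V_R^\nu\|_{L^\kappa(\nu)},\quad 1/\kappa=1/q-1/p, &\text{if } q<p.
\end{cases}
\end{equation}
Here $D$ runs over the balls $B(x,r_k)$ with $x\in E$, $k\ge0$ and
$\nu(D)>0$. Note that $K(\nu,R/2)\le K(\nu,R)$.

We consider two choices of a Sobolev space $\Y$; see \cite{BB,BK} for
their definitions.
\begin{itemize}
\item The Newtonian space $N^{1,p}(X,\mu)$. Here $\al=1$, and we assume
that \eqref{PI} holds with $g=C_Pg_u$ whenever $u$ has a minimal
$p$-weak upper gradient $g_u\in L^p(X,\mu)$. These pairs have the
truncation property.
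\item The Haj\l asz space $M^{\al,p}(X,\mu)$ with $0<\al\le1$. No
assumption is added, since the Haj\l asz inequality gives \eqref{PI}
with $\la=1$ for a fixed multiple of~$g$.
\end{itemize}
We use the norm $R^{-\al}\|u\|_{L^p(\mu)}+\inf\|g\|_{L^p(\mu)}$, where
the infimum is over the upper gradients or Haj\l asz gradients of $u$,
respectively. Implicit constants in $\lesssim$ and $\simeq$ depend only
on $p$, $q$, $\al$, $\la$, $C_\mu$ and $C_P$, unless stated otherwise.

\begin{thm}[Characterization of embeddings]\label{thm-emb}
Let $0<R\le R_0/(1000\la^2)$.
\begin{enumerate}
\item[(a)] The norm of $T:\Y\to L^q(E,\nu)$ is comparable to $K(\nu,R)$.
If it is finite, then every $u\in\Y$ has Lebesgue points $\nu$-a.e.
\item[(b)] Let $q\ge p$. Then $T$ is compact if and only if
$K(\nu,R)<\infty$ and for every $\eps>0$ there are $n\ge0$ and a finite
set $F\subset E$ such that
\begin{equation}\label{comp}
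K(\nu|_{E\setm F},r_n)<\eps\quad\text{and}\quad
K(\nu|_{E\setm F_R},R)<\eps,\quad
\text{where } F_R=\bigcup_{x\in F}B(x,R).
\end{equation}
\item[(c)] Let $q<p$. If $p>1$, then $T$ is compact if and only if
$K(\nu,R)<\infty$. If $p=1$, then $T$ is compact if and only if
$K(\nu,R)<\infty$ and
\begin{equation}\label{dens}
\lim_{r\to0}\frac{r^\al\nu(B(x,r))}{\mu(B(x,r))}=0
\quad\text{for $\nu$-a.e.\ $x$ with $\nu(\{x\})=0$.}
\end{equation}
\end{enumerate}
For $M^{\al,p}$ with $\al>1$, the conditions remain sufficient.
\end{thm}

If $E$ is totally bounded, and either $p>1$ or $\nu$ has no atoms, then
(b) simply says that $K(\nu,r_n)\to0$; see Remark~\ref{rem-simple}.

In the next two theorems, $B=B(x_0,r)$ with $x_0\in E$ and
$10\la r\le R_0$. We let $K_B$ be the quantity $K(\nu|_B,r)$, computed
with $E\cap B$ in place of $E$.

\begin{thm}[Two-weighted Poincar\'e inequalities for all $q$]\label{thm-PI}
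If $(u,g)$ is admissible and $K_B<\infty$, then $u$ has Lebesgue points
$\nu$-a.e.\ in $B$ and
\[
\|\ub-u_B\|_{L^q(B,\nu)}\lesssim K_B\|g\|_{L^p(2\la B,\mu)}.
\]
\end{thm}

For general Poincar\'e pairs we use the slightly larger quantity
\[
K_B^*=\sup_{x\in E\cap B,\,k\ge0}\nu(B\cap B(x,r_k))^{1/q}
\sum_{j=0}^kw_j(x),\qquad r_k=2^{-k}r.
\]
Under the hypotheses of \cite{BK} we have
$K_B\le K_B^*\le C\Theta_q(r)$; see Remark~\ref{rem-BK}.
We say that $E$ is \emph{annularly connected} if it is connected,
$\diam E\ge R_0$, and there is $A_0\ge1$ with the following property.
For $y\in E$ and $0<\rho<t\le R_0$, any two points of
$E\cap B(y,t)\setm B(y,\rho)$ lie in a connected subset of
$E\cap B(y,A_0t)\setm B(y,\rho/A_0)$. An example is $\R^n$ with $n\ge2$.

\begin{thm}[The limiting exponent without truncation]\label{thm-notrunc}
Let $q>p$, let $(u,g)$ be any Poincar\'e pair and assume that $K_B^*<\infty$.
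\begin{enumerate}
\item[(a)] The function $u$ has Lebesgue points $\nu$-a.e.\ in $B$, and
\[
\sup_{t>0}t\,\nu(\{x\in B:|\ub(x)-u_B|>t\})^{1/q}
\lesssim K_B^*\|g\|_{L^p(2\la B,\mu)}.
\]
\item[(b)] If $E$ is annularly connected, then, with a constant
depending also on $A_0$,
\[
\|\ub-u_B\|_{L^q(B,\nu)}\lesssim K_B^*\|g\|_{L^p(2\la B,\mu)}.
\]
\item[(c)] Part {\rm(b)} fails if $E$ is merely connected. Whenever
$s\ge1$ and $s>\al p$, there is a counterexample in which $E=X$ is
compact, connected and Ahlfors $s$-regular, $\nu=\mu$ and $q=sp/(s-\al p)$.
\end{enumerate}
\end{thm}

Already for $\nu=\mu$, part (b) strengthens the Sobolev--Poincar\'e
inequality of Haj\l asz--Koskela~\cite[Theorem~5.1]{HK}, which without
truncation gives only weak type at the critical exponent. Part (c)
contrasts with the Trudinger inequality, for which connectedness is
enough; see \cite[Theorem~6.1]{HK} and
Alvarado--Dughayshim--Haj\l asz~\cite{ADH}.

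Several special cases of the embedding problem have been treated under
global hypotheses. In complete doubling spaces with a Poincar\'e
inequality, M\"ak\"al\"ainen~\cite{Mak} proved an Adams inequality and
Kinnunen--Korte~\cite{KK} obtained the ball criterion for $p=1$. For
$q<p$ and $p$-admissible weights on Euclidean domains, see
Hara~\cite{Ha} and the references therein. Capacitary conditions for
$p=q=2$ are considered by Do~\cite{Do}.
Alvarado--G\'orka--S\l abuszewski~\cite{AGS} extended the compactness
results of \cite{BK} for Haj\l asz spaces in another direction, by
relaxing the conditions on $X$ and $\mu$.

Under global hypotheses and for $p>1$, the theorem of
Keith--Zhong~\cite{KZ} allows one to lower the exponent in \eqref{PI}
and to work with Riesz potentials. That theorem does not apply here,
since $E$ may have measure zero and nothing is assumed away from it.
Our substitute, and the main new tool, is Proposition~\ref{prop-dom}.
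It bounds $\ub$ pointwise by a discrete potential with coefficients in
$\ell^p$. The proof uses Maz'ya's truncations~\cite{Ma}, at levels that
vary from ball to ball and are determined by medians.

The discrete inequalities that we then need are known on trees and for
dyadic cubes when $p>1$; see Arcozzi--Rochberg--Sawyer~\cite{ARS} and
\cite{COV}. We adapt those arguments, together with Hedberg's pointwise
trick~\cite{He}, to overlapping balls and include the proofs.
The counting estimate behind Theorem~\ref{thm-notrunc}\,(b) is analogous
to the weak $\ell^1$ estimate for $BV$ functions in
Cohen--Dahmen--Daubechies--DeVore~\cite{CDDD}.
We do not obtain necessary conditions for $\al>1$, and we do not claim
that annular connectedness is necessary in Theorem~\ref{thm-notrunc}\,(b).

Section~\ref{sect-disc} treats the discrete potentials, and
Section~\ref{sect-dom} relates them to Sobolev functions and proves
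Theorem~\ref{thm-PI}. Theorem~\ref{thm-emb} is proved in
Section~\ref{sect-emb}, and parts (a) and (b) of
Theorem~\ref{thm-notrunc} in Section~\ref{sect-notrunc}. The
counterexample and the comparison with \cite{BK} are in
Section~\ref{sect-ex}.

\section{Covering families and discrete potentials}\label{sect-disc}

Fix $0<R\le R_0/(1000\la^2)$. Let $\B_k$ consist of the balls of radius
$r_k$ centred at the points of a maximal $r_k$-separated subset of $E$.
These balls cover $E$ and are said to be of \emph{generation} $k$. Let
$\B$ be the disjoint union of the families $\B_k$, $k\ge0$. For $B\in\B$
with radius $r_B$, put $w_B=r_B^\al\mu(B)^{-1/p}$.

Two standard facts will be used repeatedly. First, let $\tau\ge1$ and
$10\tau R\le R_0$. By (A), intersecting balls centred in $E$ with radii
in $[r_k/\tau,\tau r_k]$ have comparable measures. Hence
$r_k/\tau$-separated subsets of $E\cap B(x,\tau r_k)$, $x\in E$, have
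bounded cardinality, and the balls $\tau B$, $B\in\B_k$, have bounded
overlap. These bounds depend only on $\tau$ and $C_\mu$.
Second, every $\F\subset\B$ has a \emph{Vitali subfamily} $\F'$ with
respect to $\tau$: the balls $\tau B'$, $B'\in\F'$, are disjoint, and
each $B\in\F$ satisfies $\tau B\subset3\tau B'$ for some $B'\in\F'$ with
$r_{B'}\ge r_B$. It is selected greedily, one generation at a time.

The next lemma plays the role of adjacent systems of dyadic cubes,
cf.~\cite{HyK}.

\begin{lem}[Nested families]\label{lem-nest}
Let $\tau\ge1$, $10\tau R\le R_0$, and let $L\ge4$ be an integer. Then
$\B$ splits into at most $C(\tau,L,C_\mu)$ classes, and there are open
sets $Q_B$ with $\tau B\subset Q_B\subset2\tau B$, such that the
following holds. If $B\ne B'$ are in the same class, $r_{B'}\le r_B$ and
$Q_B\cap Q_{B'}\ne\varnothing$, then
\[
r_{B'}\le2^{-L}r_B,\qquad Q_{B'}\subset Q_B
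\qquad\text{and}\qquad 2\tau B'\subset2\tau B.
\]
\end{lem}

In this situation we call $B$ an \emph{ancestor} of $B'$. Every subset
of a class is thus a forest.

\begin{proof}
Colour each $\B_k$ with boundedly many colours so that distinct centres
of the same colour are at least $3\tau r_k$ apart. A class consists of
the balls with a given colour and a given generation modulo $L$. Fix a
class. A \emph{chain} is a finite sequence of balls $\tau B$, with $B$
in the class, in which consecutive balls intersect.

We claim that a chain with all generations at least $k$ has a union of
diameter at most $3\tau r_k$. Fix the finest generation and use downward
induction over the generations $k$ of the class. The subchains avoiding
generation $k$ have diameter at most $3\tau r_{k+L}\le\frac3{16}\tau r_k$.
Distinct dilated balls of generation $k$ are at distance at least
$\tau r_k$, so at most one of them, say $\tau B$, occurs in the chain.
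If it does occur, the union lies in $\frac{19}{16}\tau B$. This proves
the claim.

For $B$ of generation $k$, let $Q_B$ be the union of all chains that
contain $\tau B$ and have generations at least $k$. Then
$Q_B\subset\frac{19}{16}\tau B$. If $B'$ is as in the statement,
concatenation gives such a chain containing $\tau B'$. Hence $B'$ has
generation at least $k+L$ and $Q_{B'}\subset Q_B$. The last inclusion
follows since $\frac{19}{16}+\frac2{16}<2$.
\end{proof}

Let $n_0$ be the integer for which $\La:=2^{n_0-2}$ satisfies
$12\la\le\La<24\la$. For a nonnegative sequence $a=(a_B)_{B\in\B}$ define
\[
H_na(x)=\sum_{k\ge n}\sum_{B\in\B_k}w_Ba_B\chi_{\La B}(x),\qquad H=H_0,
\]
and let $\|H_n\|$ be the best constant in
$\|H_na\|_{L^q(\nu)}\le C\|a\|_{\ell^p}$.

\begin{prop}[Norm of the discrete potential]\label{prop-H}
For all $n\ge0$,
\[
\|H_{n+n_0}\|\lesssim K(\nu,r_n)\lesssim\|H_n\|.
\]
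\end{prop}

\begin{proof}
Replacing $R$ by $r_n$, we may assume that $n=0$. Write $K=K(\nu,R)$.

\emph{The estimate $K\lesssim\|H\|$.} If $x\in E\cap B$ and $B\in\B_j$,
then $B(x,r_j)\subset2B$ and $w_B\simeq w_j(x)$.

In the first case of \eqref{K}, fix $x$ and $k$ and choose $B_j\in\B_j$
containing $x$. Then $Ha\ge\sum_{j\le k}w_{B_j}a_{B_j}$ on $B(x,r_k)$,
and it suffices to optimize over $a$.

If $q=p>1$, let $\sigma=\nu|_D$. By duality, tested on $\chi_D$,
\[
\int(V_R^\sigma)^{p'}d\sigma
\lesssim\sum_{B\in\B}\bigl(w_B\sigma(2B)\bigr)^{p'}\le\|H\|^{p'}\nu(D).
\]

If $q<p$, apply Lemma~\ref{lem-nest} with $\tau=2$ and $L=4$. By
monotone convergence it is enough to show that
$\|V\|_{L^\kappa(\nu)}\lesssim\|H\|$, where $\T$ is a finite subset of
one class and
\[
V(x)=\bigl\|\bigl(w_B\nu(Q_B)^{1/p}\bigr)_{B\in\T,\ x\in Q_B}\bigr\|_{\ell^{p'}}.
\]
Let $v_B^-$ be the $\ell^{p'}$ norm of $w_{B'}\nu(Q_{B'})^{1/p}$ over
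the ancestors $B'\in\T$ of $B$, and let $v_B$ be the same norm with $B$
included. For every $\beta>0$, telescoping gives
$V^\beta=\sum_{B\in\T}(v_B^\beta-(v_B^-)^\beta)\chi_{Q_B}$.
Define $a$ on $\T$ by $w_Ba_B=v_B^{\kappa/q}-(v_B^-)^{\kappa/q}$. Since
$Q_B\subset\La B$, we have $Ha\ge V^{\kappa/q}$.

Suppose that $\delta=v_B-v_B^->0$. Then
$v_B^\beta-(v_B^-)^\beta\simeq v_B^{\beta-1}\delta$ for fixed $\beta$,
and $v_B\delta^{p-1}\le w_B^p\nu(Q_B)$. For $p=1$ the latter is an
equality, and for $p>1$ it follows from
$v_B^{p'-1}\delta\le v_B^{p'}-(v_B^-)^{p'}=(w_B\nu(Q_B)^{1/p})^{p'}$.
As $\kappa p/q-p=\kappa$, we get
\[
a_B^p\lesssim w_B^{-p}v_B^\kappa\delta^p
\lesssim\nu(Q_B)\bigl(v_B^\kappa-(v_B^-)^\kappa\bigr).
\]
Thus the finite number $I=\int V^\kappa d\nu$ satisfies
$I^{1/q}\le\|H\|\,\|a\|_{\ell^p}\lesssim\|H\|I^{1/p}$, as required.

\emph{The estimate $\|H_{n_0}\|\lesssim K$.} We only consider balls
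$B\in\B_k$ with $k\ge n_0$ and $\nu(\La B)>0$. For $x\in E\cap2\La B$,
\begin{equation}\label{shift}
2\La B\subset B(x,r_{k-n_0})\quad\text{and}\quad w_B\simeq w_{k-n_0}(x).
\end{equation}
Let $\|a\|_{\ell^p}=1$ and $\Phi=\sum_Ba_B^p\chi_{\La B}/\nu(\La B)$, so
that $\int\Phi\,d\nu\le1$. H\"older's inequality, \eqref{shift} and the
bounded overlap give $H_{n_0}a\lesssim V_R^\nu\Phi^{1/p}$. Another use
of H\"older's inequality settles the cases $q<p$ and $q=p=1$.

Let $q>p$. Fix $x\in E$, and for $i\in\mathbf Z$ let $\mathcal G_i$
consist of the balls with $x\in\La B$ and $2^{-i}<\nu(\La B)\le2^{1-i}$.
Applying \eqref{shift} and the definition of $K$ to the smallest ball in
any finite part of $\mathcal G_i$, we see that
$\|(w_B)_{B\in\mathcal G_i}\|_{\ell^{p'}}\lesssim2^{i/q}K$. Also
$\sum_{B\in\mathcal G_i}a_B^p\le\min\{1,2^{1-i}\Phi(x)\}$. Therefore
\begin{equation}\label{Hedberg}
H_{n_0}a(x)\lesssim K\sum_{i\in\mathbf Z}2^{i/q}
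\min\{1,2^{-i}\Phi(x)\}^{1/p}\lesssim K\Phi(x)^{1/q},
\end{equation}
and we integrate the $q$th power.

Finally let $q=p>1$. Apply Lemma~\ref{lem-nest} with $\tau=\La$ and
$L=4$, and let $\T$ be a finite subset of one class. Put
\[
c_B=\bigl(w_B\nu(2\La B)\bigr)^{p'}\quad\text{and}\quad
Sf(B)=\frac1{\nu(2\La B)}\int_{Q_B}f\,d\nu .
\]
By duality, it suffices to prove that
$\sum_{B\in\T}c_BSf(B)^{p'}\lesssim K^{p'}\int f^{p'}d\nu$ for $f\ge0$.
For $B_1\in\T$, the ball $D=2\La B_1$ is allowed in \eqref{K}, and it
contains $2\La B$ whenever $B$ is $B_1$ or a descendant of $B_1$.
Summing over these $B$ and using \eqref{shift}, we obtain
\[
\sum_Bc_B=\int_D\sum_Bw_B^{p'}\nu(2\La B)^{p'-1}\chi_{2\La B}\,d\nu
\lesssim\int_D\bigl(V_R^{\nu|_D}\bigr)^{p'}d\nu\le K^{p'}\nu(2\La B_1).
\]
The maximal elements $B_i$ of $\{B\in\T:Sf(B)>t\}$ have disjoint sets
$Q_{B_i}$. Hence
\[
\sum_{Sf(B)>t}c_B\lesssim K^{p'}\sum_i\nu(2\La B_i)
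\le\frac{K^{p'}}t\int f\,d\nu.
\]
Since also $Sf\le\|f\|_{L^\infty(\nu)}$, the Marcinkiewicz interpolation
theorem gives the claim.
\end{proof}

\section{Pointwise domination and Theorem~\ref{thm-PI}}\label{sect-dom}

For each $B\in\B$ fix a \emph{median} $m_B$ of $u$, that is, a number
such that each of $B\cap\{u>m_B\}$ and $B\cap\{u<m_B\}$ has measure at
most $\frac12\mu(B)$. Then $|m_B-c|\le2\vint_B|u-c|\,d\mu$ for every
$c\in\R$. Consequently, if $B$ and $B'$ lie in a ball $D$ of comparable
measure, then
\begin{equation}\label{med}
|m_B-m_{B'}|\lesssim\vint_D|u-u_D|\,d\mu.
\end{equation}
Let $G=\bigcup_{x\in E}B(x,3\la\La R)$ and $g_N=g\chi_{\{g>N\}}$.

\begin{prop}[Domination by discrete potentials]\label{prop-dom}
Let $(u,g)$ be admissible, with $g\in L^p(G,\mu)$.
\begin{enumerate}
\item[(i)] For every integer $n\ge0$ and every $N\ge0$ there is $a\ge0$
with $\|a\|_{\ell^p}\lesssim\|g_N\|_{L^p(G)}$ such that
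\[
|m_B-m_{B'}|\le CNr_n^\al+H_na(x)
\]
whenever $B,B'\in\B$ have generations at least $n$ and $x\in E\cap B\cap B'$.
\item[(ii)] There is $0\le b\in\ell^p$ such that every $x\in E$ with
$Hb(x)<\infty$ is a Lebesgue point, and $m_{B_k}\to\ub(x)$ whenever
$x\in B_k\in\B_k$.
\end{enumerate}
In particular, if $\|H_n\|<\infty$, then $u$ has Lebesgue points
$\nu$-a.e., and there is $a$ with
$\|a\|_{\ell^p}\lesssim\|g\|_{L^p(G)}$ such that
\begin{equation}\label{dom}
|\ub-m_B|\le H_na\quad\text{$\nu$-a.e.\ in $B$, for every $B\in\B_n$.}
\end{equation}
\end{prop}

\begin{proof}
(i) Only balls of generation at least $n$ are used in this part.

\emph{Pairs with the truncation property.} For $B\in\B_k$ with $k>n$, let
\begin{align*}
l_B&=\max\{m_{B'}:B'\in\B_j,\ n\le j<k,\ 4\la B'\cap4\la B\ne\varnothing\},\\
S_B&=\{y\in4\la B:l_B<u(y)<m_B\}.
\end{align*}
The maximum is over a finite set. This set includes a ball
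$B^*\in\B_{k-1}$ containing the centre of $B$, and $B\cup B^*\subset4B$.
If $l_B<m_B$, then the truncation of $u$ at these two levels has $m_B$
as a median on $B$ and $l_B$ as a median on $B^*$. By \eqref{med} and
\eqref{PI} for this truncation on $4B$, and since $g\le N+g_N$,
\begin{equation}\label{step}
m_B\le l_B+CNr_B^\al+w_Ba_B,
\quad\text{where } a_B=C\|g_N\|_{L^p(S_B)}.
\end{equation}
This is trivially true also if $l_B\ge m_B$.

The point of the construction is that sets $S_B$ from different
generations are disjoint. Indeed, if $y\in S_B\cap S_{B'}$ and
$r_{B'}>r_B$, then $l_B\ge m_{B'}>u(y)>l_B$, which is impossible. Within
one generation the overlap is bounded.

For $B\in\B_n$ put $a_B=C\|g_N\|_{L^p(3\la\La B)}$. Then
$\|a\|_{\ell^p}\lesssim\|g_N\|_{L^p(G)}$. Moreover, \eqref{med} and
\eqref{PI} on $3\La B$ give
\begin{equation}\label{top}
|m_B-m_{B'}|\le CNr_n^\al+w_Ba_B
\quad\text{if } B,B'\in\B_n\text{ and }\La B\cap\La B'\ne\varnothing.
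\end{equation}

Now let $x\in E\cap B$. Starting from $B^0=B$, let $B^{i+1}$ be a ball
attaining the maximum $l_{B^i}$, and stop on reaching generation $n$.
The radii $\rho_i$ of these balls at least double at each step. So the
distance from $x$ to the centre of $B^i$ is less than
\[
\rho_0+4\la\sum_{j<i}(\rho_j+\rho_{j+1})\le12\la\rho_i,
\]
and $x\in\La B^i$ for all $i$. Fix $B^x\in\B_n$ containing $x$. Adding
the inequalities \eqref{step} along the sequence, and using \eqref{top}
for its last ball, we get $m_B-m_{B^x}\le CNr_n^\al+H_na(x)$. The same
argument for $-u$ gives the lower bound, with another sequence. A
multiple of the sum of the two sequences satisfies (i).

\emph{Pairs with the Haj\l asz inequality.} Let $\gamma_B$ be the least
$t\ge0$ such that $\mu(B\cap\{g>t\})\le\frac14\mu(B)$. The set
$B\cap\{g\le\gamma_B\}$ meets both $\{u\ge m_B\}$ and $\{u\le m_B\}$ in
positive measure. Hence
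$|m_B-m_{B'}|\le(2r_B+2r_{B'})^\al(\gamma_B+\gamma_{B'})$ for
intersecting balls. Telescoping through consecutive generations bounds
the left-hand side in (i) by a multiple of
\[
\sum_{B\ni x}r_B^\al\gamma_B\lesssim Nr_n^\al
+\sum_{j\in\mathbf Z,\ 2^j\ge N}2^j\sum_{B\ni x,\ \gamma_B>2^j}r_B^\al .
\]
Let $\F_j$ be a Vitali subfamily of $\{B:\gamma_B>2^j\}$ with respect to
$\tau=1$. The inner sum is comparable to its largest term, so it is at
most $C\sum_{B\in\F_j}r_B^\al\chi_{3B}(x)$. Thus the inequality in (i)
holds with $a_B=C\mu(B)^{1/p}\sum_j2^j$, summed over the $j$ with
$2^j\ge N$ and $B\in\F_j$. Finally,
\[
\|a\|_{\ell^p}^p\lesssim\sum_{2^j\ge N}2^{jp}\sum_{B\in\F_j}\mu(B)
\le4\sum_{2^j\ge N}2^{jp}\mu(G\cap\{g>2^j\})\lesssim\int_Gg_N^p\,d\mu.
\]

(ii) For $i\ge1$ choose $N_i$ with $\|g_{N_i}\|_{L^p(G)}\le4^{-i}$, and
then $n_i$ with $N_ir_{n_i}^\al\le2^{-i}$. Let $a^i$ be the
corresponding sequence from (i). Take a Vitali subfamily, with respect
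to $\tau=2\la$, of the balls $B\in\B$ satisfying
\begin{equation}\label{bad}
w_B\|g_{N_i}\|_{L^p(2\la B)}>2^{-i}.
\end{equation}
Let $b^i_B=1/w_B$ on this subfamily and $b^i_B=0$ otherwise. Then
$\|b^i\|_{\ell^p}\le2^{-i}$, and $Hb^i\ge1$ on every ball satisfying
\eqref{bad}. Put $b=\sum_i(a^i+b^i)\in\ell^p$.

If $Hb(x)<\infty$, then $Ha^i(x)\to0$ and $Hb^i(x)\to0$. By (i), the
medians $m_{B_k}$ converge to some $c\in\R$. For large $i$, no ball
containing $x$ satisfies \eqref{bad}, so \eqref{PI} gives
$\vint_{2B_k}|u-m_{B_k}|\,d\mu\lesssim2^{-i}$ for $k\ge n_i$. When
$r_{k+1}<\rho\le r_k$, the ball $B(x,\rho)$ lies in $2B_k$ and has
comparable measure. Hence $x$ is a Lebesgue point and $\ub(x)=c$.

If $\|H_n\|<\infty$, then $Hb<\infty$ $\nu$-a.e., since $Hb-H_nb$ is a
finite sum at each point. Now \eqref{dom} follows from (i) with $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-PI}]
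Apply the preceding results to $E\cap B$ and $\nu|_B$, with $R=2^{-i}r$,
where $i$ is the least integer with $2^i\ge1000\la^2$. Then $G\subset2B$,
and $\|H_{n_0}\|\lesssim K_B$ by Proposition~\ref{prop-H}. The family
$\B_{n_0}$ has boundedly many members $B'$, and \eqref{PI} on $2B$ shows
that $|m_{B'}-u_B|\lesssim w_{B'}\|g\|_{L^p(2\la B)}$ for each of them.
Add $C\|g\|_{L^p(2\la B)}$ to these coefficients of the sequence in
\eqref{dom}. We obtain $|\ub-u_B|\le H_{n_0}a$ $\nu$-a.e.\ in $B$, with
$\|a\|_{\ell^p}\lesssim\|g\|_{L^p(2\la B)}$.
\end{proof}

Proposition~\ref{prop-dom} has the following converse.

\begin{lem}[Sobolev majorants]\label{lem-maj}
Let $\al\le1$ and let $a\ge0$ be finitely supported. Then there are a
continuous function $v$ and a function $h\ge0$, vanishing outside
$\bigcup_{a_B>0}2\La B$, such that
\[
Ha\lesssim v\le R^\al h\quad\text{and}\quad
\|h\|_{L^p(\mu)}\lesssim\|a\|_{\ell^p}.
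\]
Moreover, $h$ is a Haj\l asz gradient of $v$, and an upper gradient of
$v$ if $\al=1$.
\end{lem}

\begin{proof}
Put $c_B=a_B\mu(B)^{-1/p}$ and $h=\max_Bc_B\chi_{2\La B}$. The bound for
$h$ follows from doubling. With $\dist(x,\varnothing)=\infty$, define
\[
\varphi_t(x)=\min\{\dist(x,\{h\le t\}),R\}^\al
\quad\text{and}\quad v=\int_0^\infty\varphi_t\,dt .
\]
As $h$ takes finitely many values, the integral is a finite sum. Each
$\varphi_t$ is $\al$-H\"older with constant $1$ and vanishes outside the
open set $\{h>t\}$. So $\chi_{\{h>t\}}$ is a Haj\l asz gradient of
$\varphi_t$, and an upper gradient if $\al=1$. Integration in $t$ gives
the claims about gradients and the bound $v\le R^\al h$.

If $x\in\La B$ and $t<c_B$, then $\varphi_t(x)\ge r_B^\al$. Using the
bounded overlap and summing a geometric series, we conclude that
\[
Ha(x)=\int_0^\infty\sum_{B:\,x\in\La B,\ c_B>t}r_B^\al\,dt
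\lesssim\int_0^\infty\varphi_t(x)\,dt=v(x).\qedhere
\]
\end{proof}

\section{Bounded and compact embeddings}\label{sect-emb}

\begin{proof}[Proof of Theorem~\ref{thm-emb}]
(a) Lemma~\ref{lem-maj} and monotone convergence give
$\|H\|\lesssim\|T\|$. Hence $K(\nu,R)\lesssim\|T\|$ by
Proposition~\ref{prop-H}. Conversely, let $K(\nu,R)<\infty$ and
$u\in\Y$. For $B\in\B_{n_0}$ we have
$|m_B|\lesssim w_BR^{-\al}\|u\|_{L^p(B)}$. Together with \eqref{dom} and
the bounded overlap, this gives $|\ub|\le H_{n_0}a$ $\nu$-a.e., with
$\|a\|_{\ell^p}\lesssim\|u\|_\Y$. Proposition~\ref{prop-H} completes the
proof of (a). In particular, $T$ is linear when it is bounded.

Applying (a) to restrictions of $\nu$, we see that
\begin{equation}\label{restr}
\|\chi_AT\|\simeq K(\nu|_A,R)\quad\text{for all Borel sets } A\subset E.
\end{equation}

\emph{Condition \eqref{comp} implies compactness for every $q$,} provided
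that $K(\nu,R)<\infty$. Let $n'=n+n_0$. Partition $E\cap F_R\setm F$
into finitely many Borel sets $E_B\subset B$, $B\in\B_{n'}$. The operator
$T'u=\chi_F\ub+\sum_Bu_B\chi_{E_B}$ is bounded and has finite rank. Since
$|u_B-m_B|\lesssim w_B\|g\|_{L^p(\la B)}$, \eqref{dom} gives
$|Tu-T'u|\le H_{n'}a$ $\nu$-a.e.\ in $F_R\setm F$, with
$\|a\|_{\ell^p}\lesssim\|u\|_\Y$. By Proposition~\ref{prop-H} for
$\nu|_{E\setm F}$ and the upper bound in \eqref{restr} for
$A=E\setm F_R$, we get $\|T-T'\|\lesssim\eps$. So $T$ is compact.

So far, $\al\le1$ has been used only for lower bounds on norms. This
will also be the case for the sufficiency in (c), which accounts for the
last sentence of the theorem.

(b) Let $T$ be compact and $\eps>0$. The image of the unit ball is
relatively compact in $L^q(\nu)$. Hence there is $\delta>0$ such that
$\|\chi_AT\|<\eps$ whenever $\nu(A)<\delta$, and there is a finite set
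$F'\subset E$ such that $\|\chi_{E\setm F'_R}T\|<\eps$. The set
$W=E\cap F'_R$ is totally bounded and has finite measure. Let $F$
consist of $F'$ and the atoms in $W$ of mass at least $\delta$. Then,
for large $n$,
\[
\nu(B(x,r_n)\cap W\setm F)<\delta\quad\text{for all } x\in E.
\]
Otherwise there would be such sets of measure at least $\delta$, with
radii tending to $0$ and centres forming a Cauchy sequence. Their upper
limit would have measure at least $\delta$ and contain at most one
point, contradicting the choice of $F$.

For $q\ge p$, each term of the supremum in \eqref{K} involves $\nu$ only
on one ball. Thus, by \eqref{restr},
\[
K(\nu|_{E\setm F},r_n)\le\sup_{x\in E}K(\nu|_{B(x,r_n)\setm F},R)
\lesssim\sup_{x\in E}\|\chi_{B(x,r_n)\setm F}T\|\le2\eps .
\]
Also $K(\nu|_{E\setm F_R},R)\lesssim\eps$, and \eqref{comp} follows.

(c) Let $K(\nu,R)<\infty$. We have
$K(\nu|_A,r_n)\le\|\chi_AV^\nu_{r_n}\|_{L^\kappa(\nu)}$, and the
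functions $V_{r_n}^\nu\le V_R^\nu\in L^\kappa(\nu)$ decrease to a limit
$V_0$. If $p>1$, then $V_0=0$ $\nu$-a.e. If $p=1$, then $V_0$ is
comparable to the upper limit of the quotient in \eqref{dens}. So under
the stated conditions, $V_0$ vanishes $\nu$-a.e.\ outside the countable
set of atoms. Dominated convergence now gives \eqref{comp}, and $T$ is
compact.

It remains to show that $T$ is not compact if $p=1$ and \eqref{dens}
fails. In this case there are $c>0$, $x_0\in E$ and a Borel set
$A\subset E\cap B(x_0,R)$ without atoms, such that $\nu(A)>0$ and $V_0>c$
on $A$. Let $S\subset A$ be closed in $E$, and let $n\ge1$. For some
$c'\simeq c$, the set $S$ is covered by the balls $B\in\B$ of generation
at least $n$ that meet $S$ and satisfy $w_B\nu(2B)\ge c'$. Take a Vitali
subfamily with respect to $\tau=2$, and finitely many of its members
$B_i$ such that $\nu(S\setm\bigcup_i6B_i)<1/n$. Then
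$\sum_i1/w_{B_i}\le\nu(B(x_0,4R))/c'$.

Apply Lemma~\ref{lem-maj} with $a_{B_i}=C/w_{B_i}$, and put
$u_n=\min\{v,1\}$. For a suitable $C$, this function equals $1$ on
$\bigcup_i6B_i$, and it vanishes outside the $3\La r_n$-neighbourhood of
$S$. Therefore $Tu_n\to\chi_S$ in $L^q(\nu)$. Also $\|u_n\|_\Y\le M$,
with $M$ independent of $n$ and $S$.

By inner regularity, the closure of $T(\{u:\|u\|_\Y\le M\})$ contains
$\chi_S$ for every Borel set $S\subset A$. Since $\nu|_A$ is nonatomic,
repeated bisection gives Borel sets $S_j\subset A$ with
$\nu(S_i\mathbin{\triangle}S_j)=\frac12\nu(A)$ for $i\ne j$. So this
closure is not compact.
\end{proof}

\begin{remark}[\emph{Totally bounded sets}]\label{rem-simple}
Let $E$ be totally bounded and $q\ge p$. The second condition in
\eqref{comp} then holds as soon as $F$ is large enough. If
$K(\nu,r_n)\to0$, then $T$ is bounded by (a), used with $R=r_n$, and
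compact by (b). The converse is immediate if $\nu$ has no atoms. It also
holds for $p>1$. Indeed, Proposition~\ref{prop-H} gives
\[
K(\nu,r_{n+n_0})\lesssim K(\nu|_{E\setm F},r_n)
+\sum_{x\in F}\nu(\{x\})^{1/q}\|(w_k(x))_{k\ge n}\|_{\ell^{p'}},
\]
and $\|H\|<\infty$ forces $(w_k(x))_k\in\ell^{p'}$ at every atom $x$.
For $p=1$ the set $F$ cannot be omitted, as is shown by $W^{1,1}(\R)$
and $\nu=\delta_0$.
\end{remark}

\section{Poincar\'e pairs without truncation}\label{sect-notrunc}

In this section $B=B(x_0,r)$ and $\sigma=\nu|_B$. We let
$d\omega=g^p\chi_{2\la B}\,d\mu$. If $\omega=0$, then $u$ is constant
a.e.\ in $2B$ and there is nothing to prove. So by homogeneity we may
assume that $\omega(X)=1$.

\begin{proof}[Proof of Theorem~\ref{thm-notrunc}\,{\rm(a)}]
Here $r_k=2^{-k}r$. Let $i$ be the least integer with $2^i\ge5\la$. For
$x\in E\cap B$ in the support of $\sigma$, put
\[
P(x)=\sum_{k\ge i}w_k(x)\omega(B(x,\la r_k))^{1/p}
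\quad\text{and}\quad
M(x)=\sup_{k\ge i}\frac{\omega(B(x,\la r_k))}{\sigma(B(x,r_{k-i}))}.
\]
If $P(x)<\infty$, then \eqref{PI} and telescoping show that $x$ is a
Lebesgue point and that $|\ub(x)-u_B|\lesssim w_0(x_0)+P(x)$. The
constant term is harmless, since $w_0(x_0)\sigma(X)^{1/q}\le K_B^*$.

By the $5$-covering lemma, $\sigma(\{M>t\})\le1/t$. Consider the indices
$k$ with $2^{-j}<\sigma(B(x,r_{k-i}))\le2^{1-j}$. The sum of
$w_k(x)\simeq w_{k-i}(x)$ over them is at most $C2^{j/q}K_B^*$, and each
of them satisfies $\omega(B(x,\la r_k))\le\min\{1,2^{1-j}M(x)\}$. Summing
over $j$ as in \eqref{Hedberg} gives $P\lesssim K_B^*M^{1/q}$, which
proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-notrunc}\,{\rm(b)}]
Constants may now depend on $A_0$. Construct $\B$ for the set $E\cap B$,
with $R=2^{-i}r$, where $i$ is the least integer with
$2^i\ge1000\la^2A_0^2$. Put
\[
\tau=18A_0^2,\qquad\eps=\frac1{12A_0}\qquad\text{and}\qquad
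\eta=\frac1{100\la A_0}.
\]
For $D=B(z,\rho)\in\B$, define
\[
\omega^\flat(D)=\inf_{y\in E}\omega(\tau D\setm B(y,\eps\rho)).
\]
As $E$ is connected, there are $z_1,z_2,z_3\in E$ at distances $0$,
$\rho/3$ and $2\rho/3$ from $z$. Let $U_D$ be the middle one of the
three averages $u_{B(z_j,\eta\rho)}$. It lies between any two of them.

\emph{Step 1. If $D\in\B_k$ meets $D^*\in\B_{k-1}$, then}
\begin{equation}\label{flat}
|U_D-U_{D^*}|\lesssim w_D\,\omega^\flat(D)^{1/p}.
\end{equation}
The two triples of points chosen for $D$ and $D^*$ lie in $5D$. Fix
$y\in E$. Put $y'=y$ if $d(y,z)<6A_0\rho$, and $y'=z$ otherwise. Two
points of each triple lie outside $B(y',\rho/6)$. Apply annular
connectedness around $y'$, with $t=11A_0\rho$ in the first case and
$t=5\rho$ in the second. It shows that any two of these four points lie
in a connected set $\Gamma\subset E\cap17A_0^2D$ with
$\dist(y,\Gamma)\ge\rho/(6A_0)$.

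Cover $\Gamma$ by boundedly many balls of radius $\eta\rho$ centred in
$\Gamma$. Since $\Gamma$ is connected, the averaging balls at the two
points are joined by a chain of boundedly many of them. Two consecutive
balls of the chain lie in a ball of radius $6\eta\rho$ centred in
$\Gamma$, whose $\la$-dilate is contained in $\tau D\setm B(y,\eps\rho)$.
Note that $\tau D\subset2B$. By \eqref{PI}, the averages at the four
points therefore differ by at most
$Cw_D\,\omega(\tau D\setm B(y,\eps\rho))^{1/p}$. Hence so do $U_D$ and
$U_{D^*}$. Taking the infimum over $y$ gives \eqref{flat}.

\emph{Step 2. For all $t>0$,}
\begin{equation}\label{count}
\#\{D\in\B:\omega^\flat(D)>t\}\lesssim1/t.
\end{equation}
Apply Lemma~\ref{lem-nest} with the least $L\ge4$ such that
$2^{1-L}\tau\le\eps$. Let $\T$ be a finite set of balls from one class,
all with $\omega^\flat(D)>t$, and regard it as a forest. For $D\in\T$,
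let $Q_D'$ be $Q_D$ with the sets $Q_{D'}$ of its children removed. The
sets $Q_D'$ are pairwise disjoint. Each $Q_{D'}$ lies in a ball of
radius $\eps r_D$ centred in $E$. So $\omega(Q_D')>t$ whenever $D$ has
at most one child, and there are at most $1/t$ such balls $D$. In a
finite forest, the vertices with two or more children do not outnumber
the leaves. Hence $\#\T\le2/t$, which proves \eqref{count}.

\emph{Step 3.} Let $a_D=1$ for $D\in\B_{n_0}$, and
$a_D=\omega^\flat(D)^{1/p}$ for later generations. Put $p_1=(p+q)/2$.
Since $\omega^\flat\le1$ and $p_1>p$, \eqref{count} gives
$\|a\|_{\ell^{p_1}}\lesssim1$.

By (a), $\sigma$-a.e.\ $x$ is a Lebesgue point, and then
$U_{D_k}\to\ub(x)$ for $x\in D_k\in\B_k$. By \eqref{PI} on $2B$, we have
$|U_D-u_B|\lesssim w_D$ for $D\in\B_{n_0}$. Together with \eqref{flat},
this yields $|\ub-u_B|\lesssim H_{n_0}a$ $\sigma$-a.e.

The proof of \eqref{Hedberg} uses no relation between the weights and
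the summability exponent of $a$. We repeat it for $\sigma$, with $p_1<q$
in place of $p$ and with the same weights $w_D$. The $\ell^{p_1'}$ norms
of the weights are bounded by their $\ell^1$ norms, so
$\|H_{n_0}a\|_{L^q(\sigma)}\lesssim K_B^*\|a\|_{\ell^{p_1}}\lesssim K_B^*$.
\end{proof}

\section{Examples and comparison with earlier results}\label{sect-ex}

The first example proves Theorem~\ref{thm-notrunc}\,(c).

\begin{example}[\emph{A comb}]
Let $s\ge1$, $s>\al p$, $q=sp/(s-\al p)$ and $\gamma=p/q\in(0,1)$.
Define $\ell_1=1$, $b_k=k^{-1/\gamma}\ell_k$ and $\ell_{k+1}=b_k/4$. Let
$X\subset\R^2$ be the union of $[0,1]\times\{0\}$ and the teeth
$J_k=\{b_k\}\times(0,\ell_k]$, $k\ge1$, with roots $e_k=(b_k,0)$. Equip
$X$ with the path metric $d_0$ and the length measure $\mu$. Then $X$ is
compact and geodesic. With $c_k=(k\ell_k)^{-1/q}$, put
\[
u=\sum_kc_k\chi_{J_k}\quad\text{and}\quad
g(t,0)^p=c_k^p(b_k-t)^{\gamma-1}\ \text{ for } b_{k+1}<t<b_k,
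\]
and let $g=0$ elsewhere. The integral of $g^p$ over $(b_{k+1},b_k)$ is
comparable to $c_k^pb_k^\gamma=k^{-1-\gamma}$, so $g\in L^p(\mu)$. Also
$\int u^p\,d\mu=\sum_kk^{-\gamma}\ell_k^{1-\gamma}<\infty$, whereas
$\int u^q\,d\mu=\sum_k1/k=\infty$.

Let $B$ be a $d_0$-ball of radius $r\le3$, and let $I=\{k:e_k\in B\}$.
If $j<k$, then $b_j-b_k\ge3\ell_k$. So at most one $k\in I$ has
$\ell_k>r$. Since $\ell_k$ decreases geometrically, it follows that
$\mu(B)\simeq r$ and
\[
\sum_{k\in I}\min\{r,\ell_k\}^{1-1/q}\lesssim r^{1-1/q}.
\]
For $k\in I$ we have
\[
\int_{3B}g^p\,d\mu\gtrsim c_k^p\min\{r,\ell_k\}^\gamma .
\]
If $r\le b_k/2$, this follows by integrating over $(b_k-r,b_k)$.
Otherwise $3B$ contains $[0,b_k]\times\{0\}$, and the integral is at
least a multiple of $\sum_{j\ge k}j^{-1-\gamma}\simeq c_k^p\ell_k^\gamma$.
For $k\notin I$, the function $\chi_{J_k}$ is constant on $B$. Hence
\[
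\vint_B|u-u_B|\,d\mu\lesssim\sum_{k\in I}\frac{c_k\min\{r,\ell_k\}}r
\lesssim r^{-1/q}\|g\|_{L^p(3B)}
\simeq r^{\al/s}\biggl(\vint_{3B}g^p\,d\mu\biggr)^{1/p}.
\]
(The constants here may depend on $s$.) With the metric $d=d_0^{1/s}$,
the space $X$ is Ahlfors $s$-regular, and $(u,Cg)$ is a Poincar\'e pair
with exponent $\al$ and $\la=3^{1/s}$. For $\nu=\mu$ we have
$w_j\simeq r_j^{-s/q}$, so $K_B^*\lesssim1$. Nevertheless,
$\ub\notin L^q(B,\mu)$ for every ball $B$ centred at the origin.
\end{example}

\begin{remark}[\emph{Reverse doubling target measures}]\label{rem-BK}
Let $q>p$. In \cite{BK}, $\nu$ is a measure on $X$ which satisfies, among
other conditions, $\nu(B(x,r'))\le C(r'/r)^\delta\nu(B(x,r))$ for
$x\in E$, small $r'<r$ and some $\delta>0$. Then
\[
\nu(B(x,r_k))^{1/q}w_j(x)\le C2^{-(k-j)\delta/q}\Theta_q(r_j),
\qquad j\le k.
\]
Hence $K(\nu|_E,R)\le C\Theta_q(R)$ and $K_B\le K_B^*\le C\Theta_q(r)$.
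Conversely, $K(\nu|_E,R)$ dominates $\Theta_q(R)$ under the density
condition of \cite{BK}. Thus Theorem~\ref{thm-emb} contains the
characterization for $N^{1,p}$ in \cite[Theorem~1.3]{BK}.
Theorems~\ref{thm-PI} and~\ref{thm-notrunc}\,(a) contain
\cite[Theorem~1.1]{BK}, the exponents $q'<q$ being obtained by
integrating the weak type estimate. In addition, the limiting exponent
is now reached for Haj\l asz gradients.

For general $\nu$, the quantity $\Theta_q$ is not sufficient. It is
finite for $W^{1,n}(\R^n)$, $n\ge2$, and $\nu=\delta_0$, although there
is no embedding.
\end{remark}

\begin{remark}[\emph{The question about $q\le p$}]
For $p>1$, finiteness of $\Theta_q$ with $q\le p$ does not by itself
give any two-weighted Poincar\'e inequality. Let $X=\R^n$, $\al=1$ and
$1<p<n$, and let $\nu$ be the $(n-p)$-dimensional Hausdorff measure on a
compact Ahlfors $(n-p)$-regular set $E$. Then $\Theta_q(1)<\infty$ for
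all $q\le p$, but $V_R^\nu\equiv\infty$ on $E$. By
Theorem~\ref{thm-emb}, $T$ is unbounded into $L^{q'}(\nu)$ for every
$q'<p$, and hence for every $q'>0$.

The appropriate hypothesis is $K_B<\infty$, which is sufficient by
Theorem~\ref{thm-PI} and cannot be weakened in the embedding problem, by
Theorem~\ref{thm-emb}. For $q=p$ it holds, for instance, if
$(\Theta_p(2^{-k}r))_{k\ge0}\in\ell^{p'}$, because $V_r^\nu$ is then
bounded. In particular, $\Theta_1(r)<\infty$ is enough when $p=q=1$.
\end{remark}

\end{document}
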